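\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{examples}[definition]{Examples}

\renewenvironment{proof}{\noindent {\bf{Proof.}}}{\hspace*{3mm}{$\Box$}{\vspace{9pt}}}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\od}{{\rm od}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\bi}{{\bf i}}

\begin{document}

\title{Dual modules, cotorsion pairs and complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Herbera, Hrbek and Le Gros \cite{HHL} ask whether every hereditary cotorsion pair which is cogenerated by pure-injective modules is cogenerated by dual modules. We show that, over a complete Gorenstein local ring, this is so exactly when the ring is a complete intersection. The main step is to prove that, for an infinite-dimensional graded Lie algebra of finite depth, the enveloping algebra of the even part is never an Ore domain.
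\end{abstract}

\section{Introduction}\label{intro}

Write $M^\ast=\Hom_{\mathbb Z}(M,{\mathbb Q}/{\mathbb Z})$ for the dual of a module $M$. The pure-injective modules are the direct summands of duals, and one may ask how much is lost by working with the duals alone. Mehdi and Prest \cite{MP} formulate this in terms of almost dual pairs $({\cal S},{\cal P})$. Here ${\cal P}$ is closed under products, direct summands and pure-injective hulls, and ${\cal S}=\{M:M^\ast\in{\cal P}\}$. Such a pair is a dual pair if each pure-injective in ${\cal P}$ is a summand of the dual of a module in ${\cal S}$. They prove that a nonzero dual has an indecomposable summand \cite[3.3]{MP}. Since the free algebra $k\langle X,Y\rangle$ has no uniform one-sided ideal, its injective hull gives an almost dual pair which is not a dual pair \cite[3.4]{MP}.

The corresponding problem for cotorsion pairs is raised by Herbera, Hrbek and Le Gros \cite[\S2]{HHL}: is each hereditary cotorsion pair which is cogenerated by pure-injectives cogenerated by duals, that is, induced by a Tor-pair? Over commutative noetherian rings they prove this when the pure-injectives have finite injective dimension, and they deduce it for all pure-injectives over regular rings. They compare the question with Stevenson's examples \cite{SteFlat}, over von Neumann regular rings, of cohomological Bousfield classes which are not homological.

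In this paper we show that the answer is negative over every Gorenstein local ring which is not a complete intersection, and positive over complete intersections in regular local rings. The reason for the first statement is that the phenomenon of \cite[3.4]{MP} occurs in the Yoneda algebra $\Ext_R(k,k)$ whenever the local ring $R$ is not a complete intersection.

\vspace{4pt}

From now on $R$ is a commutative noetherian local ring with residue field $k$; modules need not be finitely generated. For a module, or class of modules, ${\cal X}$ we put
\begin{align*}
{}^\perp{\cal X}&=\{M:\Ext^i_R(M,X)=0 \mbox{ for all } X\in{\cal X},\ i\geq1\},\\
{\cal X}^\top&=\{M:\Tor_i^R(X,M)=0 \mbox{ for all } X\in{\cal X},\ i\geq1\},
\end{align*}
and we define ${\cal X}^\perp$ similarly. A hereditary cotorsion pair $({\cal A},{\cal A}^\perp)$ is {\bf cogenerated} by ${\cal X}$ if ${\cal A}={}^\perp{\cal X}$. It is {\bf induced by a Tor-pair} if ${\cal A}={\cal N}^\top={}^\perp({\cal N}^\ast)$ for some class ${\cal N}$, equivalently if ${\cal A}={\cal A}^{\top\top}$. The ring $R$ has an {\bf embedded deformation} if its completion has the form $S/(f)$, where $(S,{\mathfrak n})$ is a noetherian local ring and $f\in{\mathfrak n}^2$ is a non-zerodivisor.

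\begin{theorem}\label{main} Suppose that $R$ is Gorenstein or has an embedded deformation, and consider the following conditions:

\noindent (i) $R$ is a complete intersection;

\noindent (ii) every hereditary cotorsion pair of $R$-modules which is cogenerated by pure-injectives is induced by a Tor-pair.

\noindent Then (ii) implies (i). If $R$ is a quotient of a regular local ring, in particular if $R$ is complete, then the conditions are equivalent.
\end{theorem}

The ring of dual numbers over $R$ has an embedded deformation, and it is a complete intersection iff $R$ is. So there is also a characterisation with no homological hypothesis on the ring.

\begin{cor}\label{dualnumbers} A complete local ring $R$ is a complete intersection iff condition (ii) holds over $R[x]/(x^2)$.
\end{cor}

If ${\cal X}$ consists of pure-injectives and ${\cal A}={}^\perp{\cal X}$, then ${\cal A}^\top$ and the class of pure-injectives in ${\cal A}^\perp$ form an almost dual pair. If this is a dual pair then ${\cal A}={\cal A}^{\top\top}$. Thus each failure of (ii) gives an almost dual pair, defined by the vanishing of Ext and Tor, which is not a dual pair.

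\begin{examples} Condition (ii) fails over the five-dimensional Gorenstein algebra $k[x,y,z]/(xy,xz,yz,x^2-y^2,x^2-z^2)$.

Some hypothesis on $R$ is needed in \ref{main}. Over $k[x,y]/(x,y)^2$ the first syzygy of a non-projective module is a nonzero vector space. So the left class of a hereditary cotorsion pair consists either of the projectives or of all modules, and (ii) holds, although this ring is not a complete intersection.
\end{examples}

Most of the work is in Section \ref{seclie}, which concerns enveloping algebras of graded Lie algebras (see \ref{notore} and \ref{structure}). In Section \ref{secpinj} we use these results to construct the pure-injective which proves (ii)$\Rightarrow$(i). The converse is deduced in Section \ref{secci} from \cite{HHL} and Stevenson's classification theorem \cite{SteSing}. There is no restriction on the characteristic.

\section{Lie algebras of finite depth}\label{seclie}

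A {\bf graded Lie algebra} $L=\bigoplus_{i\geq1}L^i$ over the field $k$ is understood in the sense of \cite[\S10.1]{Avr}, with each $L^i$ finite-dimensional. We regard $L$ as a subspace of its enveloping algebra $UL$. The bracket is then the graded commutator, and $y^2\in L$ for odd $y$. Subalgebras and ideals are graded and closed under this squaring. We write $L_\ev$ and $L_\od$ for the even and odd parts, and $L^{\geq n}$ for the ideal $\bigoplus_{i\geq n}L^i$.

By the Poincar\'e--Birkhoff--Witt theorem, the word-length filtration of $UL$ has associated graded algebra ${\rm Sym}(L_\ev)\otimes\Lambda(L_\od)$. Hence $UL$ is free, on each side, over the enveloping algebra of any subalgebra, and $U(L_\ev)$ is a domain. The antipode allows us to exchange left and right.

In this section Ext is computed in graded modules and includes all internal degrees. The {\bf depth} of $L$ is $\inf\{i:\Ext^i_{UL}(k,UL)\neq0\}$, see \cite{FHJLT}. Parts (a) and (b) of the first lemma go back to that paper; we include proofs which cover all characteristics.

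\begin{lemma}\label{depth} Suppose that $L$ has finite depth.

\noindent (a) The depth of an ideal of $L$ is at most that of $L$.

\noindent (b) The centre $\{x:[x,L]=0\}$ of $L$ is finite-dimensional.

\noindent (c) The space $D=\{x\in L_\od:[x,L_\od^{\geq n}]=0\mbox{ for some }n\}$ is finite-dimensional.
\end{lemma}
\begin{proof} (a) For an ideal $J$ there is a change of rings spectral sequence
$$\Ext^p_{U(L/J)}(k,\Ext^q_{UJ}(k,UL))\Rightarrow\Ext^{p+q}_{UL}(k,UL).$$
The $UJ$-module $UL$ is a direct sum of shifts of $UJ$. This sum is finite in each degree, so it is also a product in the graded category. Hence $\Ext^q_{UJ}(k,UL)=0$ for $q$ less than the depth of $J$.

(b) Any $r$ independent homogeneous even central elements span an ideal whose enveloping algebra is a polynomial ring, of depth $r$. So by (a) the even part of the centre is finite-dimensional. Squares of odd central elements are central, so they vanish in high degrees. If the centre were infinite-dimensional, there would therefore be an ideal whose enveloping algebra $\Lambda$ is exterior on infinitely many generators.

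Now $\Lambda$ has zero socle. Also $\Ext^i_\Lambda(k,\Lambda)$ is dual to $\Tor_i^\Lambda(\Lambda^\vee,k)$, where $\Lambda^\vee$ is the graded $k$-dual. This vanishes for $i>0$, because $\Lambda^\vee$ is free over each subalgebra generated by finitely many of the generators. So the ideal has infinite depth, contrary to (a).

(c) Let $D_n=\{x\in L_\od^{\geq n}:[x,L_\od^{\geq n}]=0\}$. By the Jacobi identity and the formula $[x^2,z]=[x,[x,z]]$, the elements of $D_n$ and their squares span an ideal of $L^{\geq n}$ with zero bracket. So $D_n$ is finite-dimensional by (a) and (b).

Let $x\in D$ be nonzero and homogeneous, with $[x,L_\od^{\geq n}]=0$. The Jacobi identity gives $[x,L_\ev^{\geq n}]\subseteq D_n$. Hence $x$ lies in the centraliser $Z$ of $L^{\geq r}$ for some $r$. Since $Z\cap L^{\geq r}$ is the centre of $L^{\geq r}$, the space $Z$ is finite-dimensional. As $[L,Z]\subseteq Z$, its component of highest degree is central in $L$. So the degree of $x$ is at most the highest degree which occurs in the centre of $L$.
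\end{proof}

For the next two results let $\g$ be a graded Lie algebra concentrated in even degrees. Put $A=U\g$ and $A_n=U(\g^{\geq n})$, and let $S_n$ be the set of nonzero homogeneous elements of $A_n$. Because $\g^{\geq n}$ is an ideal,

\vspace{4pt}
\noindent $(\dagger)$\quad $A$ is the union of an ascending chain of $A_n$-bimodules whose factors are direct sums of copies of $A_n$.
\vspace{4pt}

\noindent Indeed, filtering by the number of factors outside $\g^{\geq n}$ gives the quotients ${\rm Sym}^i(\g/\g^{\geq n})\otimes A_n$. Call a left $A$-module, not necessarily graded, {\bf $n$-induced} if it has the form $A\otimes_{A_n}M_0$. The proof of the next lemma imitates the inversion of formal pseudo-differential operators.

\begin{lemma}\label{embed} Let $T$ be a finite subset of $S_n$. There is $m\geq n$ such that every $m$-induced module $M$ lies in an exact sequence
$$0\rightarrow M\rightarrow M'\rightarrow M''\rightarrow0$$
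in which $M''$ is $n$-induced and each element of $T$ acts bijectively on $M'$.
\end{lemma}
\begin{proof} Choose $m\geq n$ greater than the degree of each element of $T$. Then each $s\in T$ has nonzero image $\bar s$ in the noetherian domain $B=U(\g^{\geq n}/\g^{\geq m})$. Let $Q=\bigoplus_{i\in{\mathbb Z}}Q^i$ be obtained from $B$ by inverting its nonzero homogeneous elements.

Let $M=A\otimes_{A_m}M_0$ and put $M_1=A_n\otimes_{A_m}M_0$. Let $\widehat M$ be the space of formal series $\sum_{i\leq r}z_i$, where $r\in{\mathbb Z}$ and $z_i\in Q^i\otimes_kM_1$. This is an $A_n$-module, with $x\in\g^{\geq n}$ acting as $\bar x\otimes1+1\otimes x$.

The coproduct of $s\in T$ is $s\otimes1$ plus terms $s'\otimes s''$ with $\deg s'<\deg s$. So $s$ acts on $\widehat M$ as $(\bar s\otimes1)(1+\nu)$, where $\nu$ strictly lowers the degree in $Q$. The geometric series in $\nu$ shows that this action is bijective.

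Since $\g^{\geq m}$ annihilates $B$, the map $M_0\rightarrow B\otimes_kM_1$, $w\mapsto1\otimes(1\otimes w)$, is $A_m$-linear. It extends to an $A_n$-linear map $M_1\rightarrow B\otimes_kM_1\subseteq\widehat M$. This is injective, since the augmentation of $B$ gives a left inverse. Put $M'=A\otimes_{A_n}\widehat M$ and $M''=A\otimes_{A_n}(\widehat M/M_1)$. By $(\dagger)$, $M'$ is filtered as an $A_n$-module by direct sums of copies of $\widehat M$, so each element of $T$ acts bijectively on it.
\end{proof}

We say that a graded domain is {\bf Ore} if any two nonzero homogeneous elements have a nonzero common left multiple. A graded domain which is not Ore contains an infinite direct sum of nonzero graded left ideals. If $A$ is Ore then so is each $A_n$, since $A$ is free over it. A module is {\bf $S_n$-torsion} if each of its elements is annihilated by an element of $S_n$.

\begin{prop}\label{vanish} Suppose that $A$ is Ore. Let $W$ be a graded $A$-module which is $S_n$-torsion for every $n$, and let $F$ be a graded free $A$-module which is finite-dimensional in each degree. Then $\Ext^j_A(W,F)=0$ for all $j$.
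\end{prop}
\begin{proof} Fix a graded free resolution $P$ of $W$ and a homogeneous basis of $P$. Call a subcomplex {\bf finite} if it is generated by finitely many basis elements; $P$ is the directed union of its finite subcomplexes. For any $A$-module $M$ write $H^j(P',M)$ for the cohomology of the complex $\Hom_A(P',M)$ of ungraded homomorphisms.

\vspace{4pt}
\noindent {\em Step 1. Given $n$ and a finite $P''$, there are a finite $P'''\supseteq P''$ and a finite set $T\subseteq S_n$ such that the restriction maps $H^j(P''',M')\rightarrow H^j(P'',M')$ are zero whenever each element of $T$ acts bijectively on $M'$.}

For $s\in S_n$ the module $A/As$ is, by $(\dagger)$, filtered by sums of copies of $A_n/A_ns$, so it is $S_n$-torsion. Thus $S_n$ is a left Ore set in $A$. The ring $S_n^{-1}A$ is flat as a right $A$-module and $S_n^{-1}A\otimes_AW=0$, so the complex of free modules $S_n^{-1}A\otimes_AP$ is contractible.

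Now $S_n^{-1}A$ is the direct limit of the rings $A[T^{-1}]$ obtained by universally inverting the finite subsets $T$ of $S_n$. A null-homotopy of the inclusion of $S_n^{-1}A\otimes_AP''$ in $S_n^{-1}A\otimes_AP$ consists of finitely many matrix entries, subject to finitely many equations. So, for some finite $T$ and $P'''$, the inclusion $A[T^{-1}]\otimes_AP''\rightarrow A[T^{-1}]\otimes_AP'''$ is null-homotopic. Since $M'$ is an $A[T^{-1}]$-module, Step 1 follows.

\vspace{4pt}
\noindent {\em Step 2. Given $j$ and a finite $P'$, there are a finite $P''\supseteq P'$ and an integer $n$ such that $H^j(P'',M)\rightarrow H^j(P',M)$ is zero for every $n$-induced module $M$.}

We use induction on $j$, the case $j=-1$ being trivial. Given $P'$, choose $P''$ and $n$ which work for $j-1$. Then choose $P'''$ and $T$ by Step 1, and then $m$ by \ref{embed}. Let $M$ be $m$-induced and take $0\rightarrow M\rightarrow M'\rightarrow M''\rightarrow0$ as in \ref{embed}.

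If $\alpha\in H^j(P''',M)$ then, by Step 1, its restriction to $P''$ maps to zero in $H^j(P'',M')$. So that restriction is the image of some $\beta\in H^{j-1}(P'',M'')$ under the connecting map. As $M''$ is $n$-induced, $\beta$ restricts to zero on $P'$, and hence so does $\alpha$. Thus $P'''$ and $m$ work for $j$.

\vspace{4pt}
Finally, $F$ is $n$-induced for every $n$. Let $\phi:P_j\rightarrow F$ be a homogeneous cocycle. By Step 2 its restriction to each finite $P'$ is a coboundary. The cochains on $P'$ which have the same internal degree as $\phi$, and which have this coboundary, form a nonempty finite-dimensional affine space. A directed inverse system of such spaces, with affine maps, has nonempty limit. So $\phi$ is a coboundary.
\end{proof}

Avramov conjectured that the homotopy Lie algebra of a local ring which is not a complete intersection contains a non-abelian free Lie algebra (see \cite[\S10.2]{Avr}). Such a subalgebra would give the conclusion of the next theorem. We obtain that conclusion from finite depth alone.

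\begin{theorem}\label{notore} If $L$ is an infinite-dimensional graded Lie algebra of finite depth then $U(L_\ev)$ is not Ore.
\end{theorem}
\begin{proof} Put $\g=L_\ev$ and suppose that $A=U\g$ is Ore. We may replace $k$ by its algebraic closure. Indeed, the depth does not change, since $\Ext_{UL}(k,UL)$ is dual to $\Tor^{UL}((UL)^\vee,k)$. And for a finite extension $k'$ of $k$ the domain $A\otimes_kk'$ is free of finite rank over $A$, so has finite graded uniform dimension, so is Ore.

Let $\Gamma^p(Y)$ denote the space of symmetric tensors, without signs, in $Y^{\otimes p}$. As $k$ is infinite, it is spanned by the tensors $y^{\otimes p}$, where $y$ need not be homogeneous. If $Y$ is finite-dimensional, it is enough to take $y$ in a Zariski-dense subset. The adjoint action makes $\Gamma^p(L_\od)$ a graded $A$-module.

We claim that $\Gamma^p(L_\od)$ is $S_n$-torsion for all $p$ and $n$. If $L_\od$ is finite-dimensional then $\g$ is not, and the claim holds for degree reasons. So suppose that $L_\od$ is infinite-dimensional, and put $Y=L_\od^{\geq n}$. There is $y\in Y$ with $y^2\neq0$, since otherwise $Y$ would be an infinite-dimensional ideal of $L^{\geq n}$ with zero bracket, contrary to \ref{depth}. In particular $A_n\neq k$.

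It follows that $\Gamma^p(Y)$ is spanned by the $y^{\otimes p}$ with $y^2\neq0$. Since $[y^2,y]=0$, such a tensor is annihilated by the nonzero element $y^2$ of $A_n$. But $S_n^{-1}\Gamma^p(Y)$ is a graded module over the graded division ring $S_n^{-1}A_n$, so it is a free module over a domain. Hence each of these tensors has zero image in it, and $\Gamma^p(Y)$ is $S_n$-torsion. Finally, $\Gamma^p(L_\od)$ has a finite filtration by $A_n$-submodules with factors $\Gamma^i(L_\od/Y)\otimes\Gamma^{p-i}(Y)$, and $\g^{\geq n}$ acts as zero on $L_\od/Y$. This proves the claim.

Now consider the relative Koszul complex
$$K_p=UL\otimes_A\Gamma^p(L_\od),\qquad d(u\otimes y^{\otimes p})=uy\otimes y^{\otimes(p-1)}.$$
The map $d$ is well defined because it is induced by the $A$-linear composite
$$\Gamma^p(L_\od)\subseteq L_\od\otimes_k\Gamma^{p-1}(L_\od)\rightarrow UL\otimes_A\Gamma^{p-1}(L_\od).$$
We have $d^2=0$ because $y^2$ lies in $\g$ and annihilates $y^{\otimes(p-2)}$. Filter $K_p$ by $p$ plus the number of odd factors in $UL$. The associated graded complex is $\Lambda(L_\od)\otimes\Gamma(L_\od)$. This is the tensor product, over a basis of $L_\od$, of the standard resolutions of $k$ over $k[y]/(y^2)$. So $K$ is a resolution of the $UL$-module $k$.

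By the claim and \ref{vanish},
$$\Ext^j_{UL}(K_p,UL)=\Ext^j_A(\Gamma^p(L_\od),UL)=0$$
for all $j$ and $p$. Dimension shifting along $K$ gives $\Ext^j_{UL}(k,UL)=0$ for all $j$, a contradiction.
\end{proof}

By \cite{FHJLT}, this applies also to the rational homotopy Lie algebra of a simply connected finite complex, whenever that Lie algebra is infinite-dimensional.

The algebra $UL$ itself may have zerodivisors and nilpotent ideals. We deal with these by discarding finitely many odd elements; the argument for (a) below is in the spirit of Bell's primeness criterion for finite-dimensional Lie superalgebras \cite{Bell}. The terms essential, uniform and injective refer to the category of graded right modules. Such a module is {\bf singular} if each homogeneous element has essential annihilator, and {\bf nonsingular} if no nonzero homogeneous element has.

\begin{theorem}\label{structure} Let $L$ be an infinite-dimensional graded Lie algebra of finite depth. For large $n$ the algebra $V=U(L_\ev\oplus L_\od^{\geq n})$ has the following properties.

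\noindent (a) Every nonzero graded two-sided ideal of $V$ contains a homogeneous non-zerodivisor, and hence is essential as a right ideal.

\noindent (b) $V$ is nonsingular and has no uniform graded right ideal.

\noindent (c) $UL$ is free of finite rank as a right $V$-module, and $\Hom_V(UL,X)$ is a singular right $V$-module whenever $X$ is.
\end{theorem}
\begin{proof} Choose $n$ greater than every degree which occurs in the space $D$ of \ref{depth}(c).

(a) The symbol of a nonzero $u\in V$ is its leading term $f$ in the algebra ${\rm Sym}(L_\ev)\otimes\Lambda(L_\od^{\geq n})$. Write $f=f_j+f_{j+1}+\cdots$, where $f_i$ has exterior degree $i$ and $f_j\neq0$. If $j=0$ then $f$, and hence $u$, is a non-zerodivisor. So choose a nonzero homogeneous $u$ in the given ideal with $j$ as small as possible, and suppose that $j>0$.

Let $x_1,\dots,x_r$ be the odd basis elements which occur in $f_j$, and let $\partial_i$ be the corresponding partial derivatives. Take any homogeneous odd $a\in L$ with $\deg a\geq\deg u$. The graded commutator $[a,-]$ preserves the ideal and the word-length filtration, and it induces a derivation on symbols. The image of $f$ under this derivation has no component of exterior degree less than $j-1$, and its component of exterior degree $j-1$ is $\sum_i[a,x_i]\,\partial_if_j$. By minimality of $j$ this sum is zero.

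The elements $[a,x_i]$ of $L_\ev$ have higher degree than every variable which occurs in $f$. So in fact $\sum_i[a,x_i]\otimes\partial_if_j=0$. Fix a monomial which occurs in some $\partial_if_j$, and let $\lambda_i$ be its coefficient in $\partial_if_j$. Then $x=\sum_i\lambda_ix_i$ is nonzero and $[a,x]=0$ for all such $a$. So $x\in D$, contrary to the choice of $n$.

If a two-sided ideal $I$ contains a non-zerodivisor then $0\neq JI\subseteq J\cap I$ for each nonzero right ideal $J$, so $I$ is essential.

(b) The homogeneous elements with essential right annihilator span a graded two-sided ideal, and this is zero by (a).

Suppose that $J$ is a uniform graded right ideal. By (a) there is a non-zerodivisor $\sum_iv_iu_i$, with $v_i\in V$ and $u_i\in J$ homogeneous. Then $v\mapsto(u_iv)_i$ embeds $V$ in a finite sum of shifts of $J$, so $V$ has finite uniform dimension. But by \ref{notore} the subalgebra $U(L_\ev)$ contains an infinite direct sum of nonzero graded right ideals. Since $V$ is free over this subalgebra, $V$ contains such a sum too, a contradiction.

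(c) Adjoin to $L_\ev\oplus L_\od^{\geq n}$ the elements of a homogeneous basis of $L_\od^{<n}$ one at a time, in order of non-increasing degree. At each step we pass from a subalgebra $N$ to $N\oplus ky$, with $[y,N]\subseteq N$ and $y^2\in N$. Thus $U(N\oplus ky)=UN\oplus y\,UN$, and $vy\equiv\pm yv$ modulo $UN$ for homogeneous $v\in UN$.

So $UL$ has a finite filtration by graded $V$-bimodules, each factor being free on a homogeneous element $e$ with $ve=\pm ev$. Hence $\Hom_V(UL,X)$ has a finite filtration whose factors are shifts of $X$, up to signs in the action. By (b), an extension of singular $V$-modules is singular.
\end{proof}

\section{Cotorsion pairs which are not cogenerated by duals}\label{secpinj}

Let ${\cal K}$ be the homotopy category of complexes of injective $R$-modules, and write $\bi M$ for an injective resolution of a module $M$. By \cite[\S2]{Kra}, ${\cal K}$ is a compactly generated triangulated category, $\bi k$ is compact, and $\Hom_{\cal K}(\bi M,\Sigma^nX)=H^n\Hom_R(M,X)$ for $X\in{\cal K}$. Put
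$$h(X)=\bigoplus_n\Hom_{\cal K}(\bi k,\Sigma^nX).$$
This is a graded right module over $U=h(\bi k)=\Ext_R(k,k)$, and $h(\bi M)=\Ext_R(k,M)$. The functor $h$ is homological and preserves products and coproducts.

The algebra $U$ is the enveloping algebra of a graded Lie algebra $\pi$, the homotopy Lie algebra of $R$ \cite[10.2.1]{Avr}. By a theorem of Gulliksen, $\pi$ is finite-dimensional only if $R$ is a complete intersection (see \cite[\S7.3]{Avr}). The next result is from \cite{FHJLT}; again we give a proof which is independent of the characteristic.

\begin{lemma}\label{finitedepth} The Lie algebra $\pi$ has finite depth.
\end{lemma}
\begin{proof} Let $X_0$ be the complex of homomorphisms from the Koszul complex on generators of the maximal ideal to the injective hull of $k$. It is bounded and has nonzero cohomology of finite length. So it lies in the thick subcategory generated by $\bi k$, and there is a nonzero map $f_0:X_0\rightarrow Y$ with $Y$ a shift of $\bi k$. Also $h(X_0)$ is finite-dimensional. If $\pi$ had infinite depth we would therefore have $\Ext^i_U(h(X_0),U)=0$ for all $i$, and in particular $h(f_0)=0$.

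Form triangles $P_j\rightarrow X_j\rightarrow X_{j+1}\rightarrow\Sigma P_j$, where $P_j$ is a sum of shifts of $\bi k$ and $h(P_j)\rightarrow h(X_j)$ is onto. Then $\Ext^1_U(h(X_j),U)=0$ for all $j$. A map $f_j:X_j\rightarrow Y$ with $h(f_j)=0$ factors through some $f_{j+1}:X_{j+1}\rightarrow Y$. By the vanishing of $\Ext^1$, the map $h(f_{j+1})$ extends to $h(\Sigma P_j)$. After subtracting a map which factors through $\Sigma P_j$, we may therefore assume that $h(f_{j+1})=0$.

So $f_0$ factors through $X_0\rightarrow X_j$ for every $j$. This is a composite of $j$ maps which are annihilated by $h$. Since $X_0$ lies in the thick subcategory generated by $\bi k$, the composite is zero for large $j$, by the ghost lemma. This contradicts $f_0\neq0$.
\end{proof}

For the rest of this section suppose that $R$ is not a complete intersection. Let $V\subseteq U$ be given by \ref{structure} and let $E$ be the graded injective hull of the right module $V$. Since $V$ is nonsingular, a graded module is singular iff it has no nonzero map to any shift of $E$. By \ref{structure}(a), every graded module with nonzero annihilator is singular, and so is every graded module which is zero in large degrees. By \ref{structure}(b), every nonzero injective submodule of $E$ is decomposable.

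We realise injective modules by objects of ${\cal K}$, as Benson and Krause \cite{BK} do for group cohomology. For each graded injective right $V$-module $J$, Brown representability gives an object $C(J)$ of ${\cal K}$ and a natural isomorphism
\begin{equation}\label{brown}
\Hom_{\cal K}(X,C(J))\simeq\Hom_V(h(X),J)^0,
\end{equation}
where the superscript denotes maps of degree zero. The assignment $J\mapsto C(J)$ is an additive functor, and $h(C(J))=\Hom_V(U,J)$. Put $C=C(E)$. Then $C\neq0$, so (\ref{brown}), applied to $X=C$, shows that $h(C)$ is not singular.

\begin{lemma}\label{pinj} Each module of cocycles $Z^n(C)$ is pure-injective.
\end{lemma}
\begin{proof} A module $N$ is pure-injective iff, for every set $I$, the summation map $N^{(I)}\rightarrow N$ extends to $N^I$ \cite[4.3.6]{PreNBK}. The inclusion $C^{(I)}\rightarrow C^I$ is taken by $h$ to a monomorphism. By (\ref{brown}) and injectivity of $E$, the summation map $C^{(I)}\rightarrow C$ extends to $C^I$ up to homotopy. The terms of $C$ are injective, so the homotopy also extends to $C^I$. Hence the summation map extends as a map of complexes. Now apply $Z^n$, which commutes with sums and products.
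\end{proof}

The last part of the following proof adapts the maximality argument of \cite[3.3]{MP}. We write $\langle C\rangle$ for the localising subcategory of ${\cal K}$ generated by $C$.

\begin{prop}\label{invisible} Let $F$ be a coproduct-preserving homological functor from ${\cal K}$ to abelian groups. Suppose that $F(X)=0$ for every $X\in\langle C\rangle$ with $h(X)$ singular. Then $F(C)=0$.
\end{prop}
\begin{proof} If $J$ is an injective submodule of $E$ then $C(J)$ is a direct summand of $C$. So we may regard $G(J)=F(C(J))$ as a subgroup of $G(E)=F(C)$.

Let $(J_i)_i$ be an independent family of injective submodules whose sum is essential in $E$, and form a triangle
$$\textstyle\bigoplus_iC(J_i)\rightarrow C\rightarrow X\rightarrow\Sigma\bigoplus_iC(J_i).$$
Since $U$ is free of finite rank over $V$, we have $h(X)\simeq\Hom_V(U,E/\bigoplus_iJ_i)$. This is singular by \ref{structure}(c). So $F(X)=0$, and hence
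\begin{equation}\label{cover}
\textstyle G(E)=\sum_iG(J_i).
\end{equation}

Suppose that $0\neq w\in G(E)$. By Zorn's Lemma there is an independent family $(J_i)_i$ of nonzero injective submodules of $E$ which is maximal subject to $w\notin\sum_iG(J_i)$. By (\ref{cover}) its sum is not essential. So some nonzero injective submodule meets this sum trivially, and we may write that submodule as $J'\oplus J''$ with both summands nonzero. By maximality there is a sum $J$ of finitely many of the $J_i$ such that $w$ lies in both $G(J)\oplus G(J')$ and $G(J)\oplus G(J'')$. The sum $G(J)+G(J')+G(J'')$ is direct, because $G$ is additive. Hence $w\in G(J)$, a contradiction.
\end{proof}

\begin{theorem}\label{counter} Suppose that $R$ is not a complete intersection and that $\Ext_R(k,R)$ is annihilated by a nonzero element of $U(\pi_\ev)$. Let $Z=\prod_nZ^n(C)$. Then $Z$ is pure-injective, the class ${\cal A}={}^\perp Z$ is
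$${\cal A}=\{M:\Ext_R(k,M)\mbox{ is a singular $V$-module}\},$$
and $Z^0(C)$ belongs to ${\cal A}^{\top\top}$ but not to ${\cal A}$.
\end{theorem}
\begin{proof} The module $Z$ is pure-injective by \ref{pinj}. By (\ref{brown}), the complex $\Hom_R(M,C)$ is acyclic iff $\Ext_R(k,M)$ is singular. The hypothesis implies that this holds for $M=R$, so $C$ is acyclic. Therefore
$$\Ext^i_R(M,Z^n(C))=H^{n+i}\Hom_R(M,C)\qquad(i\geq1),$$
which gives the description of ${\cal A}$. In particular ${\cal A}$ contains every injective module.

Let $X\in{\cal K}$ be acyclic. The subcomplex $X^{\geq n}$ is a shift of $\bi Z^n(X)$. The kernel and cokernel of $h(X^{\geq n})\rightarrow h(X)$ are zero in large degrees, so are singular. Hence, for each $n$,
\begin{equation}\label{cycles}
Z^n(X)\in{\cal A}\quad\mbox{iff}\quad h(X)\mbox{ is singular}.
\end{equation}
Thus $Z^0(C)\notin{\cal A}$.

Now let $N\in{\cal A}^\top$. Then $\Tor_i^R(N,-)$ vanishes on injective modules for $i\geq1$. So, for acyclic $X\in{\cal K}$, dimension shifting gives
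\begin{equation}\label{tor}
\Tor_i^R(N,Z^n(X))\simeq H^{n-1-i}(N\otimes_RX)\qquad(i\geq1).
\end{equation}
The functor $F(X)=\bigoplus_nH^n(N\otimes_RX)$ is homological on ${\cal K}$ and preserves coproducts. Every object of $\langle C\rangle$ is acyclic, so (\ref{cycles}) and (\ref{tor}) show that $F$ satisfies the hypothesis of \ref{invisible}. Hence $N\otimes_RC$ is acyclic. By (\ref{tor}), $\Tor_i^R(N,Z^0(C))=0$ for all $i\geq1$, as required.
\end{proof}

\begin{cor}\label{necessary} In \ref{main}, condition (ii) implies condition (i).
\end{cor}
\begin{proof} Suppose that $R$ is not a complete intersection; we check the second hypothesis of \ref{counter}. If $R$ is Gorenstein then $\Ext_R(k,R)$ is one-dimensional, so it is annihilated by $\pi_\ev$, which is nonzero.

Suppose that $R$ has an embedded deformation. Neither $U$ nor the $U$-module $\Ext_R(k,R)$ changes on completion, so for this purpose we may take $R=S/(f)$. The deformation defines cohomology operators $\chi_M\in\Ext^2_R(M,M)$ which commute with Yoneda products, and $\chi_k$ is a nonzero element of $\pi^2$ (\cite{AS}, see also \cite[6.1]{AvrVpd}). For $\alpha\in\Ext_R(k,R)$ we have $\alpha\chi_k=\chi_R\alpha=0$, because $\Ext^2_R(R,R)=0$.
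\end{proof}

\begin{remark} Condition (ii) also fails over any commutative ring $R'$ which has a localisation $R=R'_{\mathfrak p}$ as in \ref{counter}. The same module $Z$ serves, since $\Ext_{R'}(M,Z)=\Ext_R(M_{\mathfrak p},Z)$ and, for an $R$-module $M$, $\Tor^{R'}(N,M)=\Tor^R(N_{\mathfrak p},M)$.
\end{remark}

\section{Complete intersections}\label{secci}

In this section $R=S/(f_1,\dots,f_c)$, where $S$ is a regular local ring and $f_1,\dots,f_c$ is a regular sequence. Put $d=\dim R$.

Let ${\cal T}$ be the homotopy category of acyclic complexes of projective $R$-modules. Since $R$ is Gorenstein, $Y\mapsto\overline Y={\rm coker}(Y_1\rightarrow Y_0)$ identifies ${\cal T}$ with the stable category of Gorenstein projective modules, and every $d$th syzygy is such a module \cite[Ch.~10]{EJ}. The category ${\cal T}$ is compactly generated and is equivalent to the homotopy category of acyclic complexes of injectives \cite{IK}. Up to direct summands, its compact objects are the acyclic complexes of finitely generated free modules; for such a complex $a$ put $a^\vee=\Hom_R(a,R)$.

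We use Stevenson's theorem \cite[10.5]{SteSing} in the following form. There is a noetherian scheme $\Theta$ and an order isomorphism from the subsets of $\Theta$ to the localising subcategories of ${\cal T}$, under which the specialisation-closed subsets correspond to the subcategories generated by compact objects.

For $X,Y\in{\cal T}$ let $t(X,Y)$ be the total homology of $X\otimes_R\overline Y$. This is homological and preserves coproducts in each variable. Write $\Hom^\bullet$ for the sum of the morphism groups of all degrees in ${\cal T}$. For $a$ as above the module $\overline a$ is finitely generated and reflexive, so
\begin{align*}
t(a^\vee,Y)&\simeq H\,\Hom_R(a,\overline Y)\simeq\Hom^\bullet(a,Y),\\
t(X,a)&\simeq H\,\Hom_R(\Hom_R(\overline a,R),X)\simeq\Hom^\bullet(a^\vee,X).
\end{align*}

\begin{lemma}\label{kernels} Every localising subcategory of ${\cal T}$ has the form $\{Y:t(X,Y)=0\mbox{ for all }X\in{\cal X}\}$ for some ${\cal X}\subseteq{\cal T}$.
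\end{lemma}
\begin{proof} Subcategories of this form are closed under intersection. So it is enough to treat the one which corresponds to $\Theta\setminus\{p\}$, for a point $p$. The subsets $\overline{\{p\}}$ and $\overline{\{p\}}\setminus\{p\}$ are specialisation-closed. Choose generating sets ${\cal V}$ and ${\cal W}$, respectively, for the corresponding subcategories, consisting of complexes of finitely generated free modules. This is possible since, for compact $a$, the object $a\oplus\Sigma a$ is isomorphic to such a complex.

Let $\lambda$ and $\lambda'$ be the Bousfield localisation functors whose kernels are generated by ${\cal W}$ and by ${\cal W}^\vee$. For $w\in{\cal W}$ the formulas above give $t(\lambda'X,w)=0=t(w^\vee,\lambda Y)$. So, for $a\in{\cal V}$,
$$t(\lambda'a^\vee,Y)\simeq t(\lambda'a^\vee,\lambda Y)\simeq t(a^\vee,\lambda Y)\simeq\Hom^\bullet(a,\lambda Y).$$
Let ${\cal L}$ be the localising subcategory of those $Y$ for which these groups vanish for all $a\in{\cal V}$. It contains ${\cal W}$. It also contains each $Y$ with $\Hom^\bullet({\cal V},Y)=0$, since then $\lambda Y=Y$; so ${\cal L}$ and ${\cal V}$ together generate ${\cal T}$. Hence the subset which corresponds to ${\cal L}$ contains $\Theta\setminus\{p\}$. It is not the whole of $\Theta$, because $\lambda a\neq0$ for some $a\in{\cal V}$, and then $\Hom^\bullet(a,\lambda a)\neq0$.
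\end{proof}

The next lemma is the usual rigidity argument for complete intersections, stated for arbitrary modules.

\begin{lemma}\label{rigid} Let $I$ be an acyclic complex of injective $R$-modules and let $M$ be a module. If $H^i\Hom_R(M,I)=0$ for all large $i$ then $\Hom_R(M,I)$ is acyclic.
\end{lemma}
\begin{proof} The functors $e^i=H^i\Hom_R(-,I)$ form a cohomological functor on the bounded derived category of all $R$-modules, and they vanish on bounded complexes of projectives. Put $R_j=S/(f_1,\dots,f_j)$ and $M_j=R\otimes^{\bf L}_{R_j}M$. These complexes have bounded homology, $M_c=M$, and $M_0$ has finite projective dimension because $S$ is regular.

The homology of $R_j\otimes^{\bf L}_{R_{j-1}}M$ consists of $M$ in degrees $0$ and $1$. Applying $R\otimes^{\bf L}_{R_j}-$ to its truncation triangle gives a triangle
$$\Sigma M_j\rightarrow M_{j-1}\rightarrow M_j\rightarrow\Sigma^2M_j.$$
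By descending induction on $j$, each $e^i(M_j)$ is zero for large $i$. If $e^i(M_{j-1})=0$ for all $i$ then $e^i(M_j)$ is periodic in $i$, so it too is zero for all $i$. Starting from $M_0$, we obtain the result.
\end{proof}

The following completes the proof of \ref{main}, since an intersection of classes of the form ${\cal N}^\top$ again has that form.

\begin{theorem}\label{sufficient} For every pure-injective $R$-module $Z$ there is a class ${\cal N}$ with ${}^\perp Z={\cal N}^\top$.
\end{theorem}
\begin{proof} Let ${\cal F}$ be the class of modules of finite flat dimension. Since $R$ is Gorenstein, these are the modules of flat dimension at most $d$, and also those of injective dimension at most $d$ \cite[Ch.~9]{EJ}. So ${\cal F}$ is definable, hence covering \cite[1.2, 4.1]{MP}. An ${\cal F}$-cover of $Z$ gives an exact sequence
$$0\rightarrow G\rightarrow Z'\rightarrow Z\rightarrow0.$$
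The cover extends to the pure-injective hull of $Z'$. That hull lies in ${\cal F}$, so the extension factors back through $Z'$. By minimality of the cover, $Z'$ is a direct summand of its hull, so $Z'$ is pure-injective. By Wakamatsu's Lemma, $\Ext^1_R({\cal F},G)=0$. So $G$ is Gorenstein injective \cite[\S11.2]{EJ}, say $G=Z^0(I)$ with $I$ an acyclic complex of injectives. We have $\Ext^i_R(M,G)=H^i\Hom_R(M,I)$ for $i\geq1$.

If $M\in{}^\perp Z$ then $\Ext^i_R(M,G)=0$ for $i>d+1$. So $M\in{}^\perp G$ by \ref{rigid}, and then $M\in{}^\perp Z'$. The reverse implication follows from the long exact sequence, and so
$${}^\perp Z={}^\perp Z'\cap{}^\perp G.$$
As $Z'$ is pure-injective of finite injective dimension, ${}^\perp Z'$ has the required form by the theorem of \cite[\S4]{HHL} quoted in Section \ref{intro}.

By \ref{rigid}, ${}^\perp G$ consists of the modules $M$ with $\Hom_R(M,I)$ acyclic. The objects $Y$ with $\Hom_R(\overline Y,I)$ acyclic form a localising subcategory of ${\cal T}$; choose ${\cal X}$ for it as in \ref{kernels}. Acyclicity of $\Hom_R(M,I)$, and of $X\otimes_RM$ for $X\in{\cal T}$, is unaffected when $M$ is replaced by its $d$th syzygy. So $M\in{}^\perp G$ iff $X\otimes_RM$ is acyclic for all $X\in{\cal X}$. That is, ${}^\perp G={\cal N}_0^\top$, where ${\cal N}_0$ consists of the cokernels of the differentials of the complexes in ${\cal X}$.
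\end{proof}

\begin{thebibliography}{99}

\bibitem{AvrVpd} L.~L.~Avramov, Modules of finite virtual projective dimension, Invent. Math. 96 (1989), 71--101.

\bibitem{Avr} L.~L.~Avramov, Infinite free resolutions, in Six Lectures on Commutative Algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem{AS} L.~L.~Avramov and L.-C.~Sun, Cohomology operators defined by a deformation, J. Algebra 204 (1998), 684--710.

\bibitem{Bell} A.~D.~Bell, A criterion for primeness of enveloping algebras of Lie superalgebras, J. Pure Appl. Algebra 69 (1990), 111--120.

\bibitem{BK} D.~Benson and H.~Krause, Pure injectives and the spectrum of the cohomology ring of a finite group, J. Reine Angew. Math. 542 (2002), 23--51.

\bibitem{EJ} E.~E.~Enochs and O.~M.~G.~Jenda, Relative Homological Algebra, de Gruyter, 2000.

\bibitem{FHJLT} Y.~F\'elix, S.~Halperin, C.~Jacobsson, C.~L\"ofwall and J.-C.~Thomas, The radical of the homotopy Lie algebra, Amer. J. Math. 110 (1988), 301--322.

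\bibitem{HHL} D.~Herbera, M.~Hrbek and G.~Le Gros, Cotorsion pairs and Tor-pairs over commutative noetherian rings, arXiv:2411.04514.

\bibitem{IK} S.~Iyengar and H.~Krause, Acyclicity versus total acyclicity for complexes over noetherian rings, Doc. Math. 11 (2006), 207--240.

\bibitem{Kra} H.~Krause, The stable derived category of a noetherian scheme, Compos. Math. 141 (2005), 1128--1162.

\bibitem{MP} A.~R.~Mehdi and M.~Prest, Almost dual pairs and definable classes of modules, arXiv:1304.4481.

\bibitem{PreNBK} M.~Prest, Purity, Spectra and Localisation, Cambridge University Press, 2009.

\bibitem{SteFlat} G.~Stevenson, Derived categories of absolutely flat rings, Homology Homotopy Appl. 16 (2014), no.~2, 45--64.

\bibitem{SteSing} G.~Stevenson, Subcategories of singularity categories via tensor actions, Compos. Math. 150 (2014), 229--272.

\end{thebibliography}

\end{document}
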